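\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz,hyperref}

\DeclareMathOperator{\totalB}{totalB}
\DeclareMathOperator{\totalD}{totalD}
\DeclareMathOperator{\bfsScore}{bfsScore}
\DeclareMathOperator{\dfsScore}{dfsScore}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]

\title{A short proof of the BFS versus DFS threshold in ordered trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov, Minchev and Zhuang compared breadth-first search (BFS) and depth-first search (DFS) for a target chosen uniformly among the nodes at level $\ell$ in all ordered trees with $n$ edges. They proved that BFS is on average at least as fast as DFS precisely up to a threshold level, which is asymptotic to $\lambda\sqrt n$ with $\lambda\approx0.789004$. We give a short, self-contained proof of this theorem. We count only the pairs of nodes that the two algorithms visit in opposite orders. The comparison then reduces to whether a certain average is at least $1$. This average decreases with $\ell$, which gives the threshold, and it is asymptotically a Riemann sum, which places the threshold at $\lambda\sqrt n+O(1)$.
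\end{abstract}

\maketitle

\section{Introduction}

Breadth-first search (BFS) and depth-first search (DFS) are the two basic ways to look for a node in a tree. BFS exhausts each level before it starts the next, so it should do well on shallow targets and badly on deep ones. Dimitrov, Minchev and Zhuang \cite{DMZ} made this precise for random targets in ordered trees. They showed that the advantage passes from BFS to DFS at a single level, and they located that level asymptotically.

In this paper, we prove their theorem without computing the cost of either algorithm. The difference of the two costs is a signed count of pairs of nodes, and this count telescopes. Both parts of the theorem can be read from the resulting formula.

\subsection{Problem formulation and main result}

We keep the notation of \cite{DMZ}. Let $\mathcal T_n$ be the set of \emph{ordered trees} with $n$ edges, that is, unlabeled rooted trees in which the children of each node are ordered from left to right. The \emph{level} of a node is its distance from the root. DFS visits the root and then, recursively, the subtrees of its children from left to right. BFS visits the nodes by increasing level, and within a level from left to right, which is the order in which DFS meets them.

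Write $\bfsScore(v)$ and $\dfsScore(v)$ for the number of nodes that precede $v$ in the two traversals, and set
\[
\totalB(n,\ell)\coloneqq\sum_{(T,v)}\bfsScore(v),
\qquad
\totalD(n,\ell)\coloneqq\sum_{(T,v)}\dfsScore(v),
\]
where $T$ ranges over $\mathcal T_n$ and $v$ over the nodes of $T$ at level $\ell$. If the pair $(T,v)$ is chosen uniformly, then the expected costs of the two searches are these totals divided by the same number.

The levels to consider are $0\le\ell<n$. Indeed, no node has level greater than $n$, and level $n$ occurs only in the path, where both algorithms take $n$ steps. We denote the standard normal distribution function by $\Phi$.

\begin{theorem}[cf.\ Dimitrov--Minchev--Zhuang {\cite[Theorem 1.2]{DMZ}}]\label{th:main}
For every $n\ge1$ there is an integer $\lambda_n$ such that, for $0\le\ell<n$,
\[
\totalB(n,\ell)\le\totalD(n,\ell)\quad\Longleftrightarrow\quad\ell\le\lambda_n .
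\]
The equation
\begin{equation}\label{eq:lambda}
xe^{-x^2}=2\sqrt\pi\,\bigl(\Phi(2\sqrt2\,x)-\Phi(\sqrt2\,x)\bigr)
\end{equation}
has exactly one positive root $\lambda\approx0.789004$, and $\lambda_n=\lambda\sqrt n+O(1)$ as $n\to\infty$. In particular, $\lambda_n\sim\lambda\sqrt n$.
\end{theorem}

The statement in \cite{DMZ} has $\lambda_n\sim\lambda\sqrt n$ with no error term, and leaves the range of $\ell$ implicit. The trivial tie at $\ell=n$ has to be set aside there as well: for $n=3$, the values of $\totalB-\totalD$ at $\ell=0,1,2,3$ are $0,-1,1,0$.

\subsection{Related works}

The only earlier proof of the threshold theorem that we know is the one in \cite{DMZ}. It evaluates $\totalD$ through a convolution identity for lattice paths. It evaluates $\totalB$ through the formulas of Tak\'acs \cite{Takacs} for the first two moments of the number of nodes beyond a given level. The uniqueness of the threshold is then reduced, by taking differences and ratios, to the concavity of a polynomial of degree five, with $n<10$ checked separately. The asymptotics use the local limit theorem and the Berry--Esseen bound. None of these ingredients is needed below. For complete binary trees, with a different model for the targets, BFS and DFS were compared earlier by Everitt and Hutter \cite{EH}.

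Our counting tools are classical: the encoding of trees by Dyck paths, the last-passage decomposition, and the reflection principle. In particular, we claim no novelty for Lemma~\ref{lem:copies}. When the tree $S$ in that lemma is a path, it is the count of nodes at a given level due to Dershowitz and Zaks \cite{DZ80}, and the decomposition in its proof is the butterfly decomposition of Chen, Li and Shapiro \cite{CLS}. General formulas for occurrences of patterns and subtrees were given by Dershowitz and Zaks \cite{DZ89} and by Janson \cite[Lemma 3.1]{Janson}. Classifying pairs of nodes by their last common ancestor is also standard; see Devroye and Janson \cite{DJ}.

The formula in Theorem~\ref{th:diff} appears, arranged differently, in \cite[Section 4]{DMZ}. What we add is its direct derivation, and the observation that it compares a monotone average with~$1$.

\subsection{Outline of the paper}

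\begin{itemize}
\item In Section~\ref{sec:diff}, we find $\totalB(n,\ell)-\totalD(n,\ell)$ by counting the pairs on which the two traversals disagree.
\item In Section~\ref{sec:threshold}, we deduce Theorem~\ref{th:main}. Section~\ref{sec:ratio}, which the proof does not use, records a consequence for the ratio of the two complexities.
\item Section~\ref{sec:q} contains a question on other families of trees.
\end{itemize}

\section{Exact formula for the difference between BFS and DFS}\label{sec:diff}

Fix $n\ge1$, and for $j\ge0$ put
\[
b_j\coloneqq\binom{2n}{n+j},
\]
so that $b_j=0$ when $j>n$. A \emph{copy} of an ordered tree $S$ in $T$ is a connected subgraph of $T$ that contains the root and that, with the root and the order inherited from $T$, is isomorphic to $S$.

\begin{lemma}\label{lem:copies}
If $S$ has $m$ edges, then the trees in $\mathcal T_n$ contain $b_m-b_{m+1}$ copies of $S$ in total.
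\end{lemma}

\begin{proof}
A node of $S$ with $d$ children has $d+1$ \emph{slots}, lying before, between and after its children. Thus $S$ has $m+(m+1)=2m+1$ slots. A tree in $\mathcal T_n$ with a marked copy of $S$ is obtained, in exactly one way, by placing in each slot an ordered tree whose root is identified with the node of that slot. These $2m+1$ trees may be single nodes, and together they have $n-m$ edges.

Encode each of them by its Dyck path: run DFS, and record an up step $U$ for each move away from the root and a down step for each move back. Join the resulting paths $P_0,\dots,P_{2m}$ into
\[
P_0\,U\,P_1\,U\cdots U\,P_{2m}.
\]
This is a path of $2n$ steps from height $0$ to height $2m$ that never goes below $0$. Every such path arises exactly once, since the inserted steps are recovered as the last up steps from the heights $0,1,\dots,2m-1$.

There are $b_m$ unrestricted paths of $2n$ steps from $0$ to $2m$. By reflecting the part before the first visit to $-1$, those that visit $-1$ correspond to the $b_{m+1}$ paths from $-2$ to $2m$.
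\end{proof}

Call a pair $(u,v)$ of nodes of a tree an \emph{inversion} if $u$ precedes $v$ in DFS but has a greater level than $v$. The inversions are exactly the pairs that BFS and DFS visit in opposite orders. For $p>q\ge0$, let $I(p,q)$ be the number of inversions with $u$ at level $p$ and $v$ at level $q$, summed over all trees in $\mathcal T_n$.

\begin{lemma}\label{lem:inv}
For all $p>q\ge0$, we have $I(p,q)=b_{p+1}-b_{p+q+1}$.
\end{lemma}

\begin{proof}
For $1\le k\le q$, let $S_k$ consist of a path of $p$ edges from the root and a path of $k$ edges that branches off to its right at level $q-k$ (see Figure~\ref{fig:fork}). In an inversion, neither node is an ancestor of the other, since an ancestor comes first in both traversals. Hence the paths from the root to $u$ and $v$ form a copy of exactly one $S_k$. Conversely, the left and right leaves of any copy of $S_k$ form an inversion with levels $p$ and $q$. As $S_k$ has $p+k$ edges, Lemma~\ref{lem:copies} gives
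\[
I(p,q)=\sum_{k=1}^{q}(b_{p+k}-b_{p+k+1})=b_{p+1}-b_{p+q+1}.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw (0,0)--(0,-1)--(-1,-2)--(-1,-4);
\draw (0,-1)--(1,-2)--(1,-3);
\foreach \x/\y in {0/0,0/-1,-1/-2,-1/-3,-1/-4,1/-2,1/-3}
  \fill (\x,\y) circle (3.5pt);
\node[above] at (0,0.1) {root};
\node[left] at (-1.1,-4) {$u$};
\node[right] at (1.1,-3) {$v$};
\end{tikzpicture}
\caption{The tree $S_2$ for $p=4$ and $q=3$. DFS reaches $u$ first, while BFS reaches $v$ first.}
\label{fig:fork}
\end{figure}

\begin{theorem}\label{th:diff}
For every $\ell\ge0$, we have
\[
\totalB(n,\ell)-\totalD(n,\ell)=\ell\,b_{\ell+1}-\sum_{i=1}^{\ell}(b_{\ell+i}+b_{\ell+i+1}).
\]
\end{theorem}

\begin{proof}
An inversion $(u,v)$ contributes $+1$ to $\bfsScore(u)-\dfsScore(u)$ and $-1$ to $\bfsScore(v)-\dfsScore(v)$. Other pairs contribute nothing. The left-hand side is therefore $\sum_{q<\ell}I(\ell,q)-\sum_{p>\ell}I(p,\ell)$, and by Lemma~\ref{lem:inv},
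\begin{align*}
\sum_{q<\ell}I(\ell,q)&=\sum_{q=0}^{\ell-1}(b_{\ell+1}-b_{\ell+q+1})=\ell\,b_{\ell+1}-(b_{\ell+1}+\dots+b_{2\ell}),\\
\sum_{p>\ell}I(p,\ell)&=\sum_{p>\ell}(b_{p+1}-b_{p+\ell+1})=b_{\ell+2}+\dots+b_{2\ell+1}.\qedhere
\end{align*}
\end{proof}

\section{Existence and location of the threshold}\label{sec:threshold}

We have $b_{j+1}=\rho_jb_j$ for all $j\ge0$, where
\[
\rho_j\coloneqq\frac{\max(n-j,0)}{n+j+1}.
\]
For $1\le\ell<n$ we have $b_{\ell+1}>0$, so Theorem~\ref{th:diff} can be written as
\begin{equation}\label{eq:sign}
\totalB(n,\ell)-\totalD(n,\ell)=\ell\,b_{\ell+1}\bigl(1-A_n(\ell)\bigr),
\end{equation}
where
\[
A_n(\ell)\coloneqq\frac1\ell\sum_{i=1}^{\ell}\bigl(r_\ell(i-1)+r_\ell(i)\bigr)
\qquad\text{and}\qquad
r_\ell(i)\coloneqq\frac{b_{\ell+i+1}}{b_{\ell+1}}=\prod_{j=\ell+1}^{\ell+i}\rho_j .
\]

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Existence.} The numbers $\rho_j$ lie in $[0,1]$ and are nonincreasing in $j$. Hence $r_\ell(i)$ is nonincreasing both in $i$ and in $\ell$. For $1\le\ell\le n-2$, it follows that
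\begin{equation}\label{eq:mono}
A_n(\ell+1)\le\frac1{\ell+1}\sum_{i=1}^{\ell+1}\bigl(r_\ell(i-1)+r_\ell(i)\bigr)\le A_n(\ell).
\end{equation}
The first inequality holds term by term, and the second holds because the term $i=\ell+1$ is at most each of the others. Let $\lambda_n$ be the largest $\ell$ with $1\le\ell<n$ and $A_n(\ell)\ge1$, or $0$ if there is none. Both totals vanish at $\ell=0$, so \eqref{eq:sign} and \eqref{eq:mono} prove the first assertion.

\smallskip
\emph{Location.} Let $n\to\infty$ with $s=\ell/\sqrt n$ in a fixed compact subinterval of $(0,\infty)$. The implied constants below depend only on this interval. For $j\le2\ell$ we have
\[
\log\rho_j=\log\Bigl(1-\frac jn\Bigr)-\log\Bigl(1+\frac{j+1}n\Bigr)=-\frac{2j}{n}+O\Bigl(\frac1n\Bigr).
\]
For $0\le i\le\ell$, summing over $\ell<j\le\ell+i$ gives $\log r_\ell(i)=-(2\ell i+i^2)/n+O(n^{-1/2})$. Thus
\[
r_\ell(i)=e^{-s^2(2t+t^2)}+O(n^{-1/2}),\qquad\text{where } t=i/\ell .
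\]
On $[0,1]$, the function $t\mapsto e^{-s^2(2t+t^2)}$ is monotone with values in $[0,1]$. Its left and right Riemann sums of mesh $1/\ell$ are therefore within $1/\ell$ of its integral, and so
\begin{equation}\label{eq:limit}
A_n(\ell)=A(s)+O(n^{-1/2}),\qquad\text{where } A(s)\coloneqq2\int_0^1e^{-s^2(2t+t^2)}\,dt .
\end{equation}
We have $A(0)=2$, $A'(s)<0$ for $s>0$, and $A(s)\to0$ as $s\to\infty$. Hence $A(\lambda)=1$ for exactly one $\lambda>0$. The substitution $y=\sqrt2\,s(1+t)$ gives
\[
se^{-s^2}A(s)=\sqrt2\int_{\sqrt2\,s}^{2\sqrt2\,s}e^{-y^2/2}\,dy=2\sqrt\pi\,\bigl(\Phi(2\sqrt2\,s)-\Phi(\sqrt2\,s)\bigr),
\]
so $\lambda$ is also the only positive root of \eqref{eq:lambda}.

Finally, apply \eqref{eq:limit} on $[\lambda/2,2\lambda]$, where $A'$ is bounded above by a negative constant. If $K$ is a sufficiently large constant, then for all large $n$,
\[
A_n\bigl(\lfloor\lambda\sqrt n-K\rfloor\bigr)>1>A_n\bigl(\lceil\lambda\sqrt n+K\rceil\bigr).
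\]
By \eqref{eq:mono}, the threshold lies between these two levels, so $\lambda_n=\lambda\sqrt n+O(1)$.
\end{proof}

\subsection{The complexity ratio away from the threshold}\label{sec:ratio}

Lemma~\ref{lem:copies} also yields the two totals separately. Let $v$ be at level $\ell$. A node $u$ precedes $v$ in DFS exactly when it is reached from one of the $\ell$ proper ancestors of $v$ by a path of $k\ge0$ edges branching off to the left of the path to $v$. Hence
\begin{equation}\label{eq:totalD}
\totalD(n,\ell)=\ell\sum_{k\ge0}(b_{\ell+k}-b_{\ell+k+1})=\ell\,b_\ell .
\end{equation}
This is \cite[Theorem 2.2]{DMZ}, and adding Theorem~\ref{th:diff} gives the exact formula for $\totalB$ in \cite[Theorem 3.1]{DMZ}.

It is shown in \cite[Section 4.1]{DMZ} that $\totalB/\totalD$ tends to $0$ when $n^{1/3}\prec\ell\prec\sqrt n$, and to $2$ when $\sqrt n\prec\ell\prec\sqrt{n\ln n}$, where $f\prec g$ stands for $f=o(g)$. The authors suspect that the outer restrictions can be removed. This is true for the first limit, while the second extends exactly as far as $\ell\prec n$.

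\begin{corollary}
Let $1\le\ell=\ell(n)<n$. As $n\to\infty$,
\[
\frac{\totalB(n,\ell)}{\totalD(n,\ell)}=
\begin{cases}
o(1), & \text{if }\ell\prec\sqrt n,\\[2pt]
\dfrac{2n}{n+\ell}+o(1), & \text{if }\sqrt n\prec\ell .
\end{cases}
\]
\end{corollary}

\begin{proof}
By \eqref{eq:sign} and \eqref{eq:totalD}, the ratio equals $1+\rho_\ell(1-A_n(\ell))$, and $0\le A_n(\ell)\le2$. If $\ell\prec\sqrt n$, then \eqref{eq:mono} and \eqref{eq:limit} give $\liminf A_n(\ell)\ge A(s)$ for every $s>0$. Thus $A_n(\ell)\to2$, while $\rho_\ell\to1$. If $\sqrt n\prec\ell$, they give $\limsup A_n(\ell)\le A(s)$ for every $s>0$. Thus $A_n(\ell)\to0$, while $1+\rho_\ell=2n/(n+\ell)+o(1)$.
\end{proof}

\section{Further questions}\label{sec:q}

The reduction to inversions is valid in any family of rooted trees with ordered children, whereas Lemma~\ref{lem:copies} is specific to $\mathcal T_n$. The existence of a threshold for binary trees is asked in \cite[Question 8.1]{DMZ}, and our proof suggests the following variant.

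\begin{question}
For which simply generated families of trees is the comparison of BFS and DFS governed by a monotone average, as in \eqref{eq:sign} and \eqref{eq:mono}?
\end{question}

\end{document}
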